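\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newcommand{\BL}{\mathbb{L}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\FA}{\mathcal{A}}
\newcommand{\FC}{\mathcal{C}}
\newcommand{\FM}{\mathcal{M}}
\newcommand{\FP}{\mathcal{P}}
\newcommand{\FV}{\mathcal{V}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfo}{\mathbf{0}}
\newcommand{\bfl}{\bm{\lambda}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lla}{\langle}
\newcommand{\rra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Motivic classes of Nakajima quiver varieties\\ by linear algebra}
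\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the formula of Hausel and Wyss for the class of a Nakajima quiver variety in the localized Grothendieck ring of varieties. It consists of one double count and two computations with block triangular matrices. The argument is the same for every value of the deformation parameter and in every characteristic.
\end{abstract}

\section{Introduction}

Let $\Gamma=(I,E,s,t)$ be a finite quiver, possibly with loops and multiple arrows. Two dimension vectors $\bfv,\bfw\in\BN^I$ and a parameter $\alpha$ determine a Nakajima quiver variety $\FM_{\alpha,\chi}(\bfv,\bfw)$ \cite{nak94,nak98}. Hausel \cite{Hau1,Hau2} found a generating function for the number of its points over finite fields of large characteristic. Wyss \cite{Wyss} showed that, in characteristic $0$, the same expression gives its class in the ring $\mathscr{M}$ obtained from the Grothendieck ring of varieties by inverting $\BL=[\mathbb{A}^1]$ and all $\BL^n-1$, $n\geq1$. The purpose of this article is to prove Wyss's theorem by elementary means.

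Let $\FP$ be the set of partitions. Write $|\lambda|$ for the size of $\lambda\in\FP$ and $m_r(\lambda)$ for the number of its parts equal to $r$, and put $\lla\lambda,\nu\rra=\sum_{p,q\geq1}\min(p,q)m_p(\lambda)m_q(\nu)$. Define
\[
N(\bfw)=\sum_{\bfl\in\FP^I}\frac{\prod_{e\in E}\BL^{\lla\lambda_{s(e)},\lambda_{t(e)}\rra}\prod_{i\in I}\BL^{\lla1^{w_i},\lambda_i\rra}}{\prod_{i\in I}\BL^{\lla\lambda_i,\lambda_i\rra}\prod_{r\geq1}\prod_{j=1}^{m_r(\lambda_i)}(1-\BL^{-j})}\,T^{|\bfl|}\ \in\mathscr{M}[[T_i:i\in I]],
\]
where $|\bfl|=(|\lambda_i|)_{i\in I}$, and
\[
d_{\bfv,\bfw}=\bfv\cdot\bfv-\sum_{e\in E}v_{s(e)}v_{t(e)}-\bfv\cdot\bfw .
\]

\begin{thm}\label{mainth}
Let $k$ be an algebraically closed field. For all $\alpha\in k^I$ and $\bfw\in\BN^I$,
\[
\sum_{\bfv\in\BN^I}[\FM_{\alpha,\chi}(\bfv,\bfw)]\,\BL^{d_{\bfv,\bfw}}T^\bfv=\frac{N(\bfw)}{N(\bfo)}.
\]
\end{thm}

When $k$ has characteristic $0$ and all $\alpha_i$ are equal, this is \cite[Theorem 1.1]{Wyss}. The exponent $d_{\bfv,\bfw}$ is the one used in Section 5 there. It is \emph{minus} half the dimension of the quiver variety, see Remark \ref{sign}.

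The proof in \cite{Wyss} has three stages. The Bia{\l}ynicki-Birula theorem reduces the case $\alpha=0$ to $\alpha=1$. Fourier inversion in a Grothendieck ring with exponentials then leads to pairs consisting of a representation and an endomorphism. Finally the endomorphism is split into an invertible and a nilpotent part, and the latter is treated through its Jordan form. This last stage uses formulas of Hua \cite{Hua} and Macdonald, and the Zariski local triviality of torsors under centralizers. Wyss also reports that Davison and Mozgovoy had other proofs. Mozgovoy \cite{Moz06} derived the point count from Hua's formula for Kac polynomials, and later \cite{Moz19} computed motivic classes of translation quiver varieties, which include Nakajima's. That computation passes through torus localization, wall-crossing, a Jacobian algebra and a stack of pairs.

Our main simplification is Proposition \ref{rec}. Dividing a pair by the kernel of its endomorphism gives a recursion in which the framing and the parameter $\alpha$ play no role, and iterating it produces $N(\bfw)$. This replaces the whole third stage. As a combinatorial identity for the terms of Hua's series, the recursion appears in Fulman's work on Markov chains \cite[Sections 3.1 and 5]{Ful}, and nilpotent endomorphisms are filtered by their images in \cite[Section 2]{BSV}. The point here is that the recursion can be proved directly, for arbitrary endomorphisms.

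The other two steps are elementary forms of known ideas. Proposition \ref{double} is Hausel's Fourier transform identity, written as a difference of two fibres in the manner of dimensional reduction \cite{BBS}, \cite[Section 2]{Moz11b}. Proposition \ref{factor} is a framed wall-crossing formula of the kind found in \cite{Moz11a,Dav,Moz19}. We prove both in full. The only theorem we quote is the surjectivity of an affine GIT quotient map.

\medskip
\noindent\textit{Conventions:} The field $k$ is algebraically closed, of any characteristic. Varieties are reduced, separated and of finite type over $k$, and locally closed subsets carry their reduced structure. Dimension vectors are compared entrywise.

\section{Linear algebra in the Grothendieck ring}

A Zariski locally trivial fibration with base $S$ and fibre $F$ has class $[S][F]$, as one sees by cutting $S$ into pieces over which it is trivial. The next lemma supplies the fibrations we need.

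\begin{lemma}\label{lin}
Let $S$ be a variety, $U,U'$ finite dimensional vector spaces, and $A:S\to\Hom(U,U')$ a morphism such that $\dim\ker A(p)=n$ for all $p\in S$.
\begin{enumerate}
\item[(i)] Fix a subspace $K\subset U$ of dimension $n$. Zariski locally on $S$ there is a morphism $\gamma$ to $\GL(U)$ with $\ker A(p)=\gamma(p)K$.
\item[(ii)] If every $A(p)$ is surjective and $c:S\to U'$ is a morphism, then the variety $\{(p,x)\in S\times U\mid A(p)x=c(p)\}$ has class $\BL^n[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an open set where a fixed minor of size $\dim U-n$ is invertible, row and column operations give $A=\gamma'A_0\gamma^{-1}$. Here $A_0$ is a constant map with kernel $K$, and $\gamma,\gamma'$ are morphisms to $\GL(U),\GL(U')$. This proves (i). In (ii), the substitution $x=\gamma(p)x'$ turns the equation into one which determines $\dim U-n$ coordinates of $x'$ and leaves the others free.
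\end{proof}

For $\bfv\in\BN^I$ let $V=\bigoplus_iV_i$ with $V_i=k^{v_i}$, and put
\[
G_\bfv=\prod_{i\in I}\GL(V_i),\qquad \g_\bfv=\bigoplus_{i\in I}\mathfrak{gl}(V_i),\qquad \varphi_\bfv=\prod_{i\in I}\prod_{j=1}^{v_i}(1-\BL^{-j}).
\]
Choosing columns one at a time shows that the $n\times m$ matrices whose first $r$ columns are linearly independent form a variety of class
\begin{equation}\label{cols}
\BL^{n(m-r)}\prod_{j=0}^{r-1}(\BL^n-\BL^j)=\BL^{nm}\prod_{j=n-r+1}^{n}(1-\BL^{-j})\qquad(r\leq n,m).
\end{equation}
In particular $[G_\bfv]=\BL^{\bfv\cdot\bfv}\varphi_\bfv$ is invertible in $\mathscr{M}$.

Whenever $\bfu\leq\bfv$ is given, we put $\bfv'=\bfv-\bfu$ and fix a graded decomposition $V=K\oplus V'$ with dimension vectors $\bfu$ and $\bfv'$. All block matrices refer to this decomposition.

\begin{lemma}\label{fix}
Let $Z$ be a variety with a $G_\bfv$-action. For $z\in Z$ let $K(z)\subset V$ be a graded subspace of dimension $\bfu$, such that $K(gz)=gK(z)$ and each $K(z)_i$ is the kernel of a matrix of regular functions on $Z$. Put $Z_K=\{z\mid K(z)=K\}$. Then
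\[
\frac{[Z]}{[G_\bfv]}=\frac{[Z_K]}{\BL^{\bfu\cdot\bfv'}[G_\bfu][G_{\bfv'}]}.
\]
\end{lemma}

\begin{proof}
The denominator on the right is the class of the stabilizer $P\subset G_\bfv$ of $K$. The variety $\{(z,g)\in Z\times G_\bfv\mid K(z)=gK\}$ is isomorphic to $Z_K\times G_\bfv$ by $(z,g)\mapsto(g^{-1}z,g)$. By Lemma \ref{lin}(i) it is also a Zariski locally trivial fibration over $Z$ with fibre $P$. Hence $[Z_K][G_\bfv]=[Z][P]$.
\end{proof}

\section{Motives of moment map fibres}

Let $\varrho:\g\to\mathfrak{gl}(\BV)$ be a finite dimensional representation of a finite dimensional Lie algebra. Its moment map $\mu:\BV\times\BV^*\to\g^*$ is given by $\lla\mu(x,y),X\rra=\lla\varrho(X)x,y\rra$. Fix $\xi\in\g^*$, and for $c\in\{0,1\}$ put
\[
\FA^c=\{(x,X)\in\BV\times\g\mid\varrho(X)x=0,\ \lla\xi,X\rra=c\}.
\]

\begin{prop}\label{double}
We have $\BL^{\dim\g}[\mu^{-1}(\xi)]=\BL^{\dim\BV}\big([\FA^0]-[\FA^1]\big)$.
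\end{prop}

\begin{proof}
Let $Z^c\subset\BV\times\BV^*\times\g$ be defined by $\lla\xi-\mu(x,y),X\rra=c$. We show that both sides equal $[Z^0]-[Z^1]$.

First read the equation as a linear equation for $X$. By Lemma \ref{lin}(ii), the parts of $Z^0$ and $Z^1$ where $\mu(x,y)\neq\xi$ have the same class. The remaining part of $Z^0$ is $\mu^{-1}(\xi)\times\g$, and that of $Z^1$ is empty.

Now read it as the linear equation $\lla\varrho(X)x,y\rra=\lla\xi,X\rra-c$ for $y$. The parts where $\varrho(X)x\neq0$ cancel in the same way, and the remaining part of $Z^c$ is $\FA^c\times\BV^*$.
\end{proof}

\section{Nakajima quiver varieties}

Let $W=\bigoplus_iW_i$ with $W_i=k^{w_i}$. The group $G_\bfv$ acts by change of basis on
\[
\BV_{\bfv,\bfw}=\bigoplus_{e\in E}\Hom(V_{s(e)},V_{t(e)})\oplus\bigoplus_{i\in I}\Hom(W_i,V_i),
\]
and $d_{\bfv,\bfw}=\dim\g_\bfv-\dim\BV_{\bfv,\bfw}$. Let $H$ consist of the arrows $e\in E$ and their reverses $\bar e$, with $\bar{\bar e}=e$, $\epsilon(e)=1$ and $\epsilon(\bar e)=-1$. Using the trace pairing, we write a point of $\BV_{\bfv,\bfw}\times\BV_{\bfv,\bfw}^*$ as $z=(B,a,b)$, where $B_h:V_{s(h)}\to V_{t(h)}$ for $h\in H$, and $a:W\to V$, $b:V\to W$ are graded maps. The action and the moment map are
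\[
gz=(gBg^{-1},ga,bg^{-1}),\qquad\mu(z)=\sum_{h\in H}\epsilon(h)B_hB_{\bar h}+ab\ \in\g_\bfv\cong\g_\bfv^*.
\]
Fix $\alpha\in k^I$, regarded as the element $(\alpha_i\,\mathrm{id}_{V_i})_i$ of $\g_\bfv$. Put $\FV(\bfv,\bfw)=\mu^{-1}(\alpha)$ and $\chi(g)=\prod_i\det(g_i)^{-1}$. The \emph{Nakajima quiver variety} is
\[
\FM_{\alpha,\chi}(\bfv,\bfw)=\Proj\bigoplus_{m\geq0}\big\{f\in k[\FV(\bfv,\bfw)]\ \big|\ f(gz)=\chi(g)^mf(z)\big\}.
\]

Let $K(z)\subset V$ be the largest $B$-invariant graded subspace of $\ker b$. We call $z$ \emph{stable} if $K(z)=0$, and write $\FV^s(\bfv,\bfw)$ for the set of stable points of $\FV(\bfv,\bfw)$. Explicitly, $K(z)_i$ is the common kernel of the maps $bB_{h_n}\cdots B_{h_1}$, taken over all paths of length $n\geq0$ starting at $i$. Paths of length at most $\dim V$ suffice, since the kernels for length $\leq n$ decrease strictly until they become constant. Stacking these maps gives a matrix $A_i(z)$ of regular functions with
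\[
K(z)_i=\ker A_i(z),\qquad A_i(gz)=A_i(z)g_i^{-1}.
\]
If $K(z)$ is the standard subspace $K$, then
\begin{equation}\label{block}
B_h=\begin{pmatrix}B^K_h&C_h\\0&B'_h\end{pmatrix},\qquad a=\begin{pmatrix}a^K\\a'\end{pmatrix},\qquad b=\begin{pmatrix}0&b'\end{pmatrix}.
\end{equation}
A point of this form has $K(z)=K$ exactly when $z'=(B',a',b')$ is stable, because $K(z)/K=K(z')$.

The following lemma is standard. We prove it with the charts familiar from noncommutative Hilbert schemes \cite{Rei}.

\begin{lemma}\label{quot}
We have $[\FV^s(\bfv,\bfw)]=[G_\bfv][\FM_{\alpha,\chi}(\bfv,\bfw)]$.
\end{lemma}

\begin{proof}
Write $\FV=\FV(\bfv,\bfw)$. For a semi-invariant $f$ of weight $\chi^m$, $m>0$, let $\FV_f$ be the set where $f\neq0$. The chart $\{f\neq0\}$ of $\FM_{\alpha,\chi}(\bfv,\bfw)$ is $\Spec k[\FV_f]^{G_\bfv}$. For a reductive group $G$ acting on an affine variety $Z$, the map $Z\to\Spec k[Z]^G$ is surjective \cite[Theorem 3.5]{New}. So we obtain a surjection $\pi:\bigcup_f\FV_f\to\FM_{\alpha,\chi}(\bfv,\bfw)$ under which the preimage of the chart $\{f\neq0\}$ is $\FV_f$.

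Every point of $\FV_f$ is stable. Indeed, suppose $K(z)\neq0$. After a change of basis, $z$ has the form (\ref{block}) with $K\neq0$. For $\zeta\in k^\times$ let $g_\zeta$ act by $\zeta$ on $K$ and by $1$ on $V'$. It multiplies $C$ and $a^K$ by $\zeta$ and fixes the other blocks. Thus $f(g_\zeta z)=\zeta^{-m\dim K}f(z)$ is a polynomial in $\zeta$, and $f(z)=0$.

Conversely, choose $v_i$ rows of $A_i$ for each $i$. They define a morphism $D:\FV\to\g_\bfv$ with $D(gz)=D(z)g^{-1}$, so $\delta=\prod_i\det D_i$ has weight $\chi$. As the choice of rows varies, the sets $\FV_\delta$ cover $\FV^s(\bfv,\bfw)$. Hence the domain of $\pi$ is $\FV^s(\bfv,\bfw)$, and the charts $\{\delta\neq0\}$ cover its target. With $S=\{z\in\FV\mid D(z)=1\}$, the action map $G_\bfv\times S\to\FV_\delta$ has the inverse $z\mapsto(D(z)^{-1},D(z)z)$. So the chart $\{\delta\neq0\}$ is $S$, and over it $\pi$ is the projection $G_\bfv\times S\to S$.
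\end{proof}

We now compare the stable locus with the whole fibre. Put
\[
\Phi(\bfw)=\sum_{\bfv}[\FM_{\alpha,\chi}(\bfv,\bfw)]\,\BL^{d_{\bfv,\bfw}}T^\bfv,\qquad
\Psi(\bfw)=\sum_{\bfv}\frac{[\FV(\bfv,\bfw)]}{[G_\bfv]}\,\BL^{d_{\bfv,\bfw}}T^\bfv .
\]

\begin{prop}\label{factor}
We have $\Psi(\bfw)=\Psi(\bfo)\Phi(\bfw)$.
\end{prop}

\begin{proof}
Let $Z\subset\FV(\bfv,\bfw)$ be the locally closed set where $K(z)$ has dimension $\bfu$. By (\ref{block}), a point of $Z_K$ consists of $B^K\in\FV(\bfu,\bfo)$, $z'\in\FV^s(\bfv',\bfw)$ and a solution $(C,a^K)$ of the off-diagonal block of $\mu=\alpha$,
\begin{equation}\label{off}
\sum_{h\in H}\epsilon(h)\big(B^K_hC_{\bar h}+C_hB'_{\bar h}\big)+a^Kb'=0\quad\text{in }\bigoplus_{i\in I}\Hom(V'_i,K_i).
\end{equation}
The left side is linear in $(C,a^K)$, and we claim that this linear map is surjective (compare the duality for extensions in \cite{CB}). Its trace pairing with a graded map $\theta:K\to V'$ is
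\[
\sum_{h\in H}\epsilon(h)\tr\big((\theta B^K_h-B'_h\theta)C_{\bar h}\big)+\tr(b'\theta a^K).
\]
If this vanishes for all $(C,a^K)$, then $\theta B^K_h=B'_h\theta$ for all $h$, and $b'\theta=0$. The image of $\theta$ is then a $B'$-invariant graded subspace of $\ker b'$. As $z'$ is stable, $\theta=0$, which proves the claim.

The solution space of (\ref{off}) therefore has dimension
\[
n=\sum_{h\in H}v'_{s(h)}u_{t(h)}+\bfu\cdot\bfw-\bfu\cdot\bfv',
\]
and Lemma \ref{lin}(ii) gives $[Z_K]=\BL^n[\FV(\bfu,\bfo)][\FV^s(\bfv',\bfw)]$. Expanding $d_{\bfu+\bfv',\bfw}$ shows that $d_{\bfv,\bfw}+n-\bfu\cdot\bfv'=d_{\bfu,\bfo}+d_{\bfv',\bfw}$. By Lemmas \ref{fix} and \ref{quot},
\[
\frac{[Z]}{[G_\bfv]}\BL^{d_{\bfv,\bfw}}=\frac{[\FV(\bfu,\bfo)]}{[G_\bfu]}\BL^{d_{\bfu,\bfo}}\cdot[\FM_{\alpha,\chi}(\bfv',\bfw)]\,\BL^{d_{\bfv',\bfw}}.
\]
Multiply by $T^\bfv$ and sum over $\bfu$ and $\bfv'$.
\end{proof}

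\begin{rem}\label{sign}
At a stable point, an element $X\in\g_\bfv$ orthogonal to the image of the differential of $\mu$ commutes with $B$ and satisfies $bX=0$, so $X=0$ as above. Thus $\FM_{\alpha,\chi}(\bfv,\bfw)$ is empty or smooth of dimension $-2d_{\bfv,\bfw}$. The statement in the introduction of \cite{Wyss} omits this minus sign, which is needed. For one vertex without arrows, $\alpha=0$, $\bfv=1$ and $\bfw=2$, the variety is $T^*\mathbb{P}^1$, of class $\BL(\BL+1)$, while the coefficient of $T$ in $N(2)/N(0)$ is $\BL+1$.
\end{rem}

\section{The main computation}

It remains to show that $\Psi(\bfw)$ equals $N(\bfw)$ up to a factor independent of $\bfw$. For $c\in\{0,1\}$ let $\FC^c_{\bfv,\bfu}$ be the variety of pairs $(B,X)\in\BV_{\bfv,\bfo}\times\g_\bfv$ with
\[
X_{t(e)}B_e=B_eX_{s(e)}\ \ (e\in E),\qquad\dim\ker X_i=u_i\ \ (i\in I),\qquad\sum_{i\in I}\alpha_i\tr X_i=c .
\]
It is empty unless $\bfu\leq\bfv$. Put
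\[
F^c_\bfu=\sum_{\bfv}\frac{[\FC^c_{\bfv,\bfu}]}{[G_\bfv]}T^\bfv .
\]

Apply Proposition \ref{double} to the action of $\g_\bfv$ on $\BV_{\bfv,\bfw}$, with $\xi=\alpha$. A point of $\FA^c$ is a pair $(B,X)\in\FC^c_{\bfv,\bfu}$, for some $\bfu$, together with a graded map $a:W\to\ker X$. By Lemma \ref{lin}(i) these maps form a vector bundle of rank $\bfu\cdot\bfw$ over $\FC^c_{\bfv,\bfu}$. Hence
\begin{equation}\label{psi}
\Psi(\bfw)=\sum_{\bfu\in\BN^I}\BL^{\bfu\cdot\bfw}\,(F^0_\bfu-F^1_\bfu).
\end{equation}

\begin{prop}\label{rec}
For $c\in\{0,1\}$ and $\bfu\in\BN^I$,
\[
F^c_\bfu=\BL^{-d_{\bfu,\bfo}}\,T^\bfu\sum_{\bfu'\leq\bfu}\frac{F^c_{\bfu'}}{\varphi_{\bfu-\bfu'}}.
\]
\end{prop}

\begin{proof}
We use Lemma \ref{fix} for $Z=\FC^c_{\bfv,\bfu}$ and the subspace $\ker X$. This subspace is $B$-invariant, so a point of $Z_K$ has the form
\[
X=\begin{pmatrix}0&Y\\0&X'\end{pmatrix},\qquad B_e=\begin{pmatrix}B^K_e&C_e\\0&B'_e\end{pmatrix}.
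\]
Since $\tr X_i=\tr X'_i$, such matrices define a point of $Z_K$ if and only if
\begin{enumerate}
\item[(a)] $(B',X')\in\FC^c_{\bfv',\bfu'}$ for some $\bfu'$;
\item[(b)] $Y:V'\to K$ is injective on $\ker X'$;
\item[(c)] $\begin{pmatrix}B^K_e&C_e\end{pmatrix}\begin{pmatrix}Y_{s(e)}\\X'_{s(e)}\end{pmatrix}=Y_{t(e)}B'_e$ for all $e\in E$.
\end{enumerate}
We impose these conditions in turn. Condition (b) forces $\bfu'\leq\bfu$. By Lemma \ref{lin}(i) we may, locally on $\FC^c_{\bfv',\bfu'}$, choose bases of the $V'_i$ whose first $u'_i$ vectors span $\ker X'_i$. So the maps $Y$ satisfying (b) form a Zariski locally trivial fibration over $\FC^c_{\bfv',\bfu'}$. By (\ref{cols}) its fibre has class
\[
\BL^{\bfu\cdot\bfv'}\frac{\varphi_\bfu}{\varphi_{\bfu-\bfu'}}=\frac{\BL^{\bfu\cdot\bfv'-\bfu\cdot\bfu}\,[G_\bfu]}{\varphi_{\bfu-\bfu'}}.
\]
By (b), the block column in (c) is injective. Thus (c) prescribes the map $(B^K_e\ \ C_e):V_{s(e)}\to K_{t(e)}$ on a subspace of codimension $u_{s(e)}$. This is a surjective linear system, and by Lemma \ref{lin}(ii) it contributes a factor $\BL^{u_{s(e)}u_{t(e)}}$ for each $e$. Altogether
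\[
[Z_K]=\BL^{\bfu\cdot\bfv'-d_{\bfu,\bfo}}\,[G_\bfu]\sum_{\bfu'\leq\bfu}\frac{[\FC^c_{\bfv',\bfu'}]}{\varphi_{\bfu-\bfu'}}.
\]
Lemma \ref{fix} now gives
\[
\frac{[\FC^c_{\bfv,\bfu}]}{[G_\bfv]}=\BL^{-d_{\bfu,\bfo}}\sum_{\bfu'\leq\bfu}\frac{1}{\varphi_{\bfu-\bfu'}}\,\frac{[\FC^c_{\bfv',\bfu'}]}{[G_{\bfv'}]},
\]
which is the coefficient of $T^\bfv$ in the asserted identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Applying Proposition \ref{rec} $n$ times, we get
\[
F^c_{\bfu^1}=\sum_{\bfu^1\geq\bfu^2\geq\dots\geq\bfu^{n+1}}F^c_{\bfu^{n+1}}\prod_{r=1}^{n}\frac{\BL^{-d_{\bfu^r,\bfo}}\,T^{\bfu^r}}{\varphi_{\bfu^r-\bfu^{r+1}}},
\]
with $\bfu^1$ fixed. Terms with $\bfu^{n+1}\neq\bfo$ involve only monomials of total degree at least $n$, so they disappear as $n\to\infty$. Substituting into (\ref{psi}) gives
\begin{equation}\label{chains}
\Psi(\bfw)=(F^0_\bfo-F^1_\bfo)\sum_{\bfu^1\geq\bfu^2\geq\cdots}\BL^{\bfu^1\cdot\bfw}\prod_{r\geq1}\frac{\BL^{-d_{\bfu^r,\bfo}}\,T^{\bfu^r}}{\varphi_{\bfu^r-\bfu^{r+1}}},
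\end{equation}
where the sum runs over all weakly decreasing sequences in $\BN^I$ which are eventually zero.

Such sequences correspond bijectively to $\bfl\in\FP^I$, with $u^r_i$ the number of parts of $\lambda_i$ of size at least $r$. Under this bijection
\[
\sum_r\bfu^r=|\bfl|,\qquad u^r_i-u^{r+1}_i=m_r(\lambda_i),\qquad u^1_iw_i=\lla1^{w_i},\lambda_i\rra .
\]
Moreover $\sum_ru^r_iu^r_j=\lla\lambda_i,\lambda_j\rra$, because $\min(p,q)$ counts the $r\geq1$ with $r\leq p$ and $r\leq q$. Therefore
\[
-\sum_rd_{\bfu^r,\bfo}=\sum_{e\in E}\lla\lambda_{s(e)},\lambda_{t(e)}\rra-\sum_{i\in I}\lla\lambda_i,\lambda_i\rra ,
\]
and the sum in (\ref{chains}) is $N(\bfw)$, term by term. The series $F^0_\bfo-F^1_\bfo$ and $N(\bfo)$ have constant term $1$, so they are invertible. By Proposition \ref{factor},
\[
\Phi(\bfw)=\frac{\Psi(\bfw)}{\Psi(\bfo)}=\frac{N(\bfw)}{N(\bfo)}.\qedhere
\]
\end{proof}

\end{document}
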